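\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sn}{\mathsf n}
\newcommand{\sg}{\mathsf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\renewcommand{\Re}{\operatorname{Re}}
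\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quantum strong cosmic censorship\\ for gravitational perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interior of a rotating or charged black hole ends at a Cauchy horizon. Quantum fluctuations have long been expected to make this horizon singular, even where classical perturbations do not. In four dimensions, the evidence for this concerns an auxiliary scalar field and rests on numerical computations.

We prove it for the quantized perturbations of the black hole itself: linearized gravity on Kerr and linearized Einstein--Maxwell theory on Reissner--Nordstr\"om, for all subextremal parameters and every cosmological constant. A state which is Hadamard near one sphere of the event horizon is singular at every point of the Cauchy horizon, and the same holds for local normality. In the rotating case, the renormalized two-point function of the transversal Weyl curvature is nowhere $o((XX')^{-2})$, where $X$ is the Kruskal coordinate vanishing on the horizon. Nothing is assumed about the state in the exterior or about mode stability.
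\end{abstract}

\tableofcontents

\section{Introduction}

The Kerr and Reissner--Nordstr\"om solutions can be continued beyond the region determined by their initial data. Penrose's strong cosmic censorship conjecture \cite{Pe79} asserts that perturbations destroy such continuations. For rotating black holes without cosmological constant, the perturbed metric stays continuous \cite{DL17} while its curvature generically blows up \cite{LS26,Gu26}. With a positive cosmological constant the classical mechanism can fail \cite{CCDHJ18}. Numerical results for near-extremal charged black holes even show that the coupled gravitational and electromagnetic perturbations can have an arbitrarily large number of derivatives at the Cauchy horizon \cite{DRS18}.

It is an old proposal that quantum fluctuations enforce the conjecture in all cases \cite{BD78,Hi80,MP95}. In this paper we establish this, at the linear level, for the fluctuations which are present whatever other matter there is, namely those of the fields that make up the black hole. We first describe the setting.

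\smallskip
\noindent\textit{Geometric setting}: The black hole interior $\cM=\{r_-<r<r_+\}$ is a globally hyperbolic spacetime. An infalling observer enters it through the event horizon $\cH_+$ and may leave it through the Cauchy horizon $\cH_-$. We write $\kappa_\pm$ for the surface gravities and $X_\pm$ for Kruskal coordinates which vanish on $\cH_\pm$. The cosmological constant is arbitrary. The black hole is either rotating and uncharged, case (K), or charged and non-rotating, case (RN).

\smallskip
\noindent\textit{Quantum setting}: We quantize the linearized Einstein equations in case (K) and the linearized Einstein--Maxwell equations in case (RN), and we use only gauge invariant observables. The field $\Phi_\pm$ that we test at $\cH_\pm$ is a transversal component of the Weyl tensor in case (K), and the transversal derivative of the radial magnetic field in case (RN). We put $s=2$ and $s=1$, respectively. A state is called \emph{subcritical} at a part of a horizon if the renormalized two-point function of $\Phi_\pm$ is $o((X_\pm X_\pm')^{-s})$ there. This is much weaker than the Hadamard condition, which requires that function to be smooth.

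\smallskip
Our results answer three questions.

\smallskip
\noindent\textit{Question 1. Can a state be regular at both horizons?}

No. By the Censorship Theorem (Theorem~\ref{thm:main}), a state which is subcritical at one sphere of $\cH_+$ is subcritical at no point of $\cH_-$. The state need not be stationary or quasifree, and there are no exceptional parameters.

The closest earlier results concern a scalar test field. Hollands, Wald and Zahn \cite{HWZ20} found that its energy flux on Reissner--Nordstr\"om--de Sitter spacetime has a leading term $CX_-^{-2}$ with $C$ independent of the state. Hintz and Klein \cite{HK23} proved this universality for a larger class of de Sitter black holes, given mode stability. That $C$ does not vanish has been found numerically \cite{HKZ20,ZCOO22,KSCH24}; see also \cite{CPT26}. Papadodimas, Raju and Shrivastava \cite{PRS20,Sh20} formulated a mode-by-mode test for the smoothness of a given state and evaluated it numerically for charged black holes. The Teukolsky fields on Kerr were quantized in \cite{IZ23}. We know of no earlier proof of the singularity for gravitational perturbations, even in a single state.

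\smallskip
\noindent\textit{Question 2. How strong is the singularity?}

It is stronger than the classical one. A classical perturbation produced by decaying radiation has $\Phi_-=o(X_-^{-s})$, by a power of $\log X_-$ on Kerr (cf.\ \cite{Sb22,Gu25}) and by a power of $X_-$ in the de Sitter case. The quantum fluctuations have no such gain. Moreover, the state cannot be described near any point of $\cH_-$ by a density operator in a Hadamard representation, provided it can be so described at the event horizon (Theorem~\ref{thm:main}(b)).

\smallskip
\noindent\textit{Question 3. Why can no choice of state remove it?}

The obstruction is a commutator, and commutators do not depend on the state. Regularity at $\cH_\pm$ bounds the fluctuations of the waves that run along $\cH_\pm$ by thermal ones. The commutator of the two families of waves is the reflection coefficient $\cR$ of the interior. The Cauchy--Schwarz inequality then forces $\cR$ to decay at high frequency as fast as the Fourier transform of a function which is holomorphic in a thermal strip (Theorem~\ref{thm:bound}).

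The true decay rate is set by the curvature singularity, continued to complex $r$. In case (K), a gravitational wave is reflected with a change of helicity by the pole of the background curvature $-M(r-ia\cos\theta)^{-3}$. This pole lies strictly inside the strip, so the bound fails by an exponential factor. In case (RN), the singularity $r=0$ lies exactly on the boundary of the strip, and the bound fails by the factor $\sqrt3$.

Several ideas are taken from elsewhere. Thermal scaling limits at a horizon go back to Fredenhagen--Haag and Kay--Wald \cite{FH90,KW91} (see also \cite{MP12}), and were applied to inner horizons in \cite{PRS20}. Continuing a geometric flow through the thermal strip to obtain a constraint is a technique used for Lie group actions in \cite{BB99,MN23}. For scattering in the interior see \cite{CH82,KS19}. The Bessel model at $r=0$ is the one used by Motl and Neitzke \cite{MN03} for highly damped quasinormal modes, and the concentration of spin-weighted harmonics in one hemisphere is known from \cite{CO05}.

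\smallskip
Section~\ref{sec:pre} contains the setting and two commutator formulas. The upper bounds for $\cR$ are derived in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. They are compared in Section~\ref{sec:main}. An outlook and two appendices with elementary estimates follow.

\medskip
\noindent{\bf Notation}
\begin{itemize}
\item $\hat F(k)=\int e^{-iku}F(u)\,du$. Hermitian forms are antilinear in the first argument.
\item $H^\alpha_c$ and $H^\alpha_{\rm loc}$ are Sobolev spaces, and $d\sigma=\sin\theta\,d\theta\,d\varphi$.
\item $c$ denotes non-zero constants which may change from line to line.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

In this section we introduce the spacetimes and the observables. We express the commutators that we need by Green functions of separable equations, and we define regularity at a horizon.

\subsection{Black hole interiors}

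We put
\begin{gather*}
y=a\cos\theta,\qquad \zeta=r-iy,\qquad \Upsilon=1+\tfrac13\Lambda y^2,\qquad \Xi=1+\tfrac13\Lambda a^2,\\
\Delta=(r^2+a^2)(1-\tfrac13\Lambda r^2)-2Mr+Q^2,
\end{gather*}
let $\varphi$ have period $2\pi/\Xi$, and consider the metric
\[
-\frac{\Delta}{|\zeta|^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{|\zeta|^2}{\Delta}dr^2+\frac{|\zeta|^2}{\Upsilon}d\theta^2+\frac{\Upsilon\sin^2\theta}{|\zeta|^2}\big(a\,dt-(r^2+a^2)d\varphi\big)^2 .
\]

\noindent{\bf Standing assumption:} $M>0$, $\Xi>0$, and $\Delta$ has at least two positive zeros, of which the two smallest, $r_-<r_+$, are simple. Further, one of the following holds:
\begin{itemize}
\item[(K)] $a>0$ and $Q=0$.
\item[(RN)] $a=0$, and $Q\neq0$ is an electric charge.
\end{itemize}

The interior $\cM=\R\times(r_-,r_+)\times\mathbb S^2$ is time oriented by decreasing $r$, and the level sets of $r$ are Cauchy surfaces. The tortoise coordinate, $dr_*=(r^2+a^2)\Delta^{-1}dr$, runs from $-\infty$ at $r_+$ to $+\infty$ at $r_-$. Let
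\[
u=t-r_*,\quad v=t+r_*,\quad \kappa_\pm=\frac{|\Delta'(r_\pm)|}{2(r_\pm^2+a^2)},\quad \Omega_\pm=\frac a{r_\pm^2+a^2},\quad \varphi_\pm=\varphi-\Omega_\pm t,
\]
and
\[
X_+=e^{-\kappa_+u},\quad Y_+=e^{\kappa_+v},\qquad X_-=e^{-\kappa_-v},\quad Y_-=e^{\kappa_-u}.
\]
In the Kruskal coordinates $(X_\pm,Y_\pm,\theta,\varphi_\pm)$ the metric extends analytically across
\[
\cH_\pm=\{X_\pm=0,\ Y_\pm>0\},
\]
and $\Delta/X_\pm$ extends smoothly without zeros. Note that $X_+$ increases towards the future and $X_-$ decreases. We write $\cM_\pm$ for the union of $\cM$ with a collar of $\cH_\pm$, taken so thin that $\cM_\pm$ is stably causal.

\subsection{Quantized perturbations}

We follow \cite{FH13,HS13}. Let $h$ be the perturbation of the metric in case (K), and of the metric and the vector potential in case (RN). The linearized field equation is $\cE h=0$, where $\cE$ is formally symmetric. A test section $j$ is \emph{conserved} if it annihilates all pure gauge perturbations. In de Donder--Lorenz gauge the equation is normally hyperbolic. On any globally hyperbolic region it therefore has Green operators $E_\ret$ and $E_\adv$, which map $H^\alpha_c$ continuously to $H^{\alpha+1}_{\rm loc}$ for all $\alpha\in\R$. On conserved sections they are right inverses of $\cE$ and transposes of each other.

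The algebra of observables is generated by symbols $h(j)$, linear in the conserved section $j$, subject to the field equation and to
\[
h(j)^*=h(\bar j),\qquad [h(j),h(j')]=i\langle j,(E_\adv-E_\ret)j'\rangle .
\]
Here $\langle\cdot,\cdot\rangle$ is the bilinear pairing given by the metric volume. The associated Weyl algebra is generated by unitaries $e^{ih(j)}$, where $j$ is real.

In case (K), let $\psi_0$ and $\psi_4$ be the extreme components of the linearized Weyl tensor in the Kinnersley tetrad $(l,n,\mathsf m,\bar{\mathsf m})$. They are gauge invariant and have spin weights $2$ and $-2$. In case (RN), let $\cB\,d\sigma$ be the pull-back of the perturbed field strength to the spheres. It is gauge invariant because the background field is radial and electric. We define
\[
\begin{array}{llll}
\text{(K)}:&\Theta_+=\zeta^4\psi_4,&\Theta_-=\Delta^2\psi_0,&s=2,\\[2pt]
\text{(RN)}:&\Theta_+=\partial_u\cB,&\Theta_-=\partial_v\cB,&s=1,
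\end{array}
\qquad\text{and}\qquad \Phi_\pm=X_\pm^{-s}\Theta_\pm .
\]
The vector fields $\Delta^{-1}n$ and $l$ are smooth and transversal at $\cH_+$ and $\cH_-$, respectively. So in both cases $\Phi_\pm$ is obtained from $h$ by a second order differential operator which is smooth on $\cM_\pm$.

\subsection{Two commutator formulas}

In case (K), we use modes $e^{-i\omega t+im\varphi}$ with $\omega\in\R$ and $m\in\Xi\mathbb Z$, and we put
\[
k_\pm=\omega-m\Omega_\pm,\qquad K=\omega(r^2+a^2)-am,\qquad D(y)=(a^2-y^2)\Upsilon .
\]
The Teukolsky operator of spin $-2$ is a constant multiple of $\mathcal L=|\zeta|^{-2}\Delta(\sR-\sA)\Delta^{-1}$, where, on these modes,
\begin{align}
\sR&=\partial_r\Delta\partial_r+\frac{(K+i\Delta')^2}{\Delta}-8i\omega r-6\Lambda r^2,\label{eq:R}\\
\sA&=-\partial_yD\partial_y+\frac{(\omega(a^2-y^2)-am-D')^2}{D}-8\omega y+6\Lambda y^2\label{eq:A}
\end{align}
(\cite{Te73}, \cite[\S1]{BGL25}). On sections of spin weight $-2$ and azimuthal number $m$, the operator $\sA$ is selfadjoint with discrete spectrum, and
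\begin{equation}\label{eq:Alow}
\sA\ge-8a|\omega|-6|\Lambda|a^2.
\end{equation}

\begin{lemma}[Helicity flip]\label{lem:flip}
In case {\rm(K)}, let $\mathcal G$ be the advanced minus the retarded Green function of $\sR-\sA$ on $\cM$ with respect to $dt\,dr\,d\sigma$. Then
\[
[\Theta_+(\mathsf q),\Theta_-(\mathsf q')]=cM\,\Delta(r)\Delta(r')\,\partial_t\mathcal G(\mathsf q,\mathsf q').
\]
\end{lemma}

\begin{proof}
Write $\psi_0=\mathcal D_0h$ and $\psi_4=\mathcal D_4h$. We use two known properties of the differential operator $\mathcal K$ that maps a Hertz potential to a complex metric perturbation:
\[
\cE\mathcal K=\mathcal D_0^\top\mathcal L,\qquad\text{and}\qquad \zeta^4\mathcal D_4\mathcal K\Psi=cM\partial_t\Psi\quad\text{if}\quad\mathcal L\Psi=0 .
\]
The first is Wald's adjoint identity \cite{Wa78}. The second is the part of \cite[(1.17b)]{BGL25} which is complex linear in the potential. That paper treats arbitrary $\Lambda$.

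For a conserved $j$ and a test section $\eta$, we obtain
\[
\langle j,E_\ret\mathcal D_0^\top\eta\rangle=\langle E_\adv j,\mathcal D_0^\top\mathcal L\mathcal L_\ret^{-1}\eta\rangle=\langle E_\adv j,\cE\mathcal K\mathcal L_\ret^{-1}\eta\rangle=\langle j,\mathcal K\mathcal L_\ret^{-1}\eta\rangle .
\]
The integration by parts is allowed because the two supports have compact intersection. Now subtract this from its advanced version, take $j=\mathcal D_4^\top\eta'$, and apply the second property to $\Psi=(\mathcal L_\adv^{-1}-\mathcal L_\ret^{-1})\eta$.
\end{proof}

In case (RN), let $\Box_2$ be the wave operator on the two-dimensional quotient by the rotations. For $\ell\ge1$ and $j=1,2$, let $\phi_{\ell j}$ be the canonically normalized scalar field on this quotient with the equation $\Box_2\phi=V_{\ell j}\phi$, where
\[
V_{\ell j}=\frac{\ell(\ell+1)}{r^2}-\frac{3M+(-1)^j\sqrt{9M^2+4Q^2e_\ell^2}}{r^3}+\frac{4Q^2}{r^4},\qquad e_\ell^2=(\ell-1)(\ell+2).
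\]
For a real $S\in C^\infty(\mathbb S^2)$, we write $S^{(\ell)}$ for its component of degree $\ell$ and $\cB_S=\int\cB S\,d\sigma$.

\begin{lemma}\label{lem:axial}
In case {\rm(RN)}, and in suitable units for $\cB$, there are $w_{\ell j}\ge0$ with $w_{\ell1}+w_{\ell2}=1$ and
\[
[\cB_S(\mathsf q),\cB_{S'}(\mathsf q')]=\sum_{\ell,j}w_{\ell j}\,\langle\nabla S^{(\ell)},\nabla S'^{(\ell)}\rangle_{L^2}\,[\phi_{\ell j}(\mathsf q),\phi_{\ell j}(\mathsf q')] .
\]
\end{lemma}

\begin{proof}
The left hand side is the advanced minus the retarded response of $\cB$ to a divergence free current tangential to the spheres. Such a current has odd parity. The odd parity equations with this source (\cite{Mo74}, and \cite{KI04} for sources and $\Lambda$) read, in each spherical harmonic,
\[
\left(\Box_2-\frac{\ell(\ell+1)}{r^2}-\frac{4Q^2}{r^4}+\frac1{r^3}\begin{pmatrix}0&2Qe_\ell\\2Qe_\ell&6M\end{pmatrix}\right)\binom{Z_1}{Z_2}=\binom{J}{0}.
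\]
Here $Z_1$ and $J$ are the coefficients of the vector potential and of the current with respect to the normalized odd vector harmonic, so that the coefficient of $\cB$ is $\sqrt{\ell(\ell+1)}Z_1$. The gravitational variable $Z_2$ is absent for $\ell=1$. The matrix is constant and symmetric. We diagonalize it and let $w_{\ell j}$ be the squares of the first components of its unit eigenvectors.
\end{proof}

\subsection{Regularity at a horizon}

Let $Z\subseteq\cH_\pm$ be a point or a sphere $\{Y_\pm={\rm const}\}$. By a \emph{neighborhood} of $Z$ we mean a causally convex, globally hyperbolic open set $\cO\subseteq\cM_\pm$ containing $Z$. We drop the index $\pm$ and write
\[
\Phi(\eta)=\int\Phi\,\eta\,dX\,dY\,d\sigma,\qquad C(\eta,\eta')=[\Phi(\eta)^*,\Phi(\eta')],\qquad W(\eta,\eta')=\mu\big(\Phi(\eta)^*\Phi(\eta')\big)
\]
for a state $\mu$. Then $(W-C)(\eta,\eta)=\mu(\Phi(\eta)\Phi(\eta)^*)$.

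Let $\cV$ be the cone of non-zero covectors which are non-positive on future directed vectors. A \emph{Hadamard parametrix} on $\cO$ is a hermitian bidistribution $\sH$ such that, in each argument, $\sH$ is microlocally smooth outside $\cV$ and $\sH-C$ is microlocally smooth outside $-\cV$. Explicitly, $\sH(\cdot,\Pi\,\cdot)$ has a smooth kernel for each properly supported pseudodifferential operator $\Pi$ whose microsupport misses $\cV$, and likewise for $\sH-C$ and $-\cV$. Such a parametrix exists, and $W$ is one if $\mu$ is a Hadamard state on $\cO$ (\cite{Ra96,SV01}).

Let $\Pi$ be of order zero, microlocally equal to $1$ near $\cV$ and to $0$ near $-\cV$. The definition gives, modulo smooth kernels,
\begin{equation}\label{eq:param}
\sH\equiv C(\Pi\,\cdot,\Pi\,\cdot)\qquad\text{and}\qquad \sH-C\equiv-C\big((1-\Pi)\,\cdot,(1-\Pi)\,\cdot\big).
\end{equation}
In particular, $\sH$ is unique up to a smooth kernel.

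\begin{definition}\label{def:reg}
(a) A state $\mu$ on the observables of $\cM$ is \emph{subcritical at $Z$} if $Z$ has a neighborhood $\cO$ such that $W-\sH$ has a continuous kernel on $(\cO\cap\cM)^2$ and
\[
(XX')^s\,(W-\sH)\to0\qquad\text{for}\quad X,X'\to0,
\]
locally uniformly in the remaining variables.

(b) A state $\mu$ on the Weyl algebra of $\cM$ is \emph{normal at $Z$} if $Z$ has a neighborhood $\cO$ with a quasifree Hadamard state $\mu_0$, such that the restriction of $\mu$ to $\cO\cap\cM$ is given by a density operator in the GNS representation of $\mu_0$.

(c) We call $\mu$ \emph{doubly regular at $\mathsf p\in\cH_-$} if there is a sphere $Z\subseteq\cH_+$ such that $\mu$ is subcritical at both $Z$ and $\mathsf p$, or normal at both.
\end{definition}

A state which extends to a Hadamard state near $Z$ is subcritical at $Z$. The set of points at which a state is doubly regular is open in $\cH_-$.

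\section{Regular horizons bound the reflection coefficient}\label{sec:upper}

Throughout this section, $\mu$ is doubly regular at $\mathsf p\in\cH_-$. We push two observables towards the two horizons with the Killing flows. Subsection~\ref{ss:scal} bounds their fluctuations, Subsection~\ref{ss:ineq} deduces a bound for their commutator, and Subsection~\ref{ss:mode} computes that commutator.

Fix real $\chi_\pm\in C^\infty_c(\R)$ of integral one, supported close to the value of $v$ on $Z$ and of $u$ at $\mathsf p$, respectively. Let $S_\pm$ be smooth sections of spin weight $-2$ on $\mathbb S^2$ in case (K), and smooth real functions in case (RN). We require that $S_-$ is supported in a fixed small cap around the angular position of $\mathsf p$. For $F,G\in C_c^\infty(\R)$, we put
\begin{align*}
A_\tau&=\int\Theta_+\;\chi_+(v)\,F(u-\tau)\,\overline{S_+(\theta,\varphi_+)}\;du\,dv\,d\sigma,\\
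B_\tau&=\int\Theta_-\;\chi_-(u)\,\overline{G(v-\tau)}\,S_-(\theta,\varphi_-)\;du\,dv\,d\sigma .
\end{align*}
For large $\tau$, these observables of $\cM$ are localized in the given neighborhoods of $Z$ and $\mathsf p$.

\subsection{The scaling limit at one horizon}\label{ss:scal}

We define thermal weights and norms by
\[
\sn_\pm(k)=\Big(1+\frac{k^2}{\kappa_\pm^2}\Big)^{s-1}\frac{k}{1-e^{-2\pi k/\kappa_\pm}},\qquad \|F\|_\pm^2=\int_\R|\hat F(k)|^2\,\sn_\pm(k)\,dk .
\]
Replacing $F$ by $\bar F$ replaces the weight by
\begin{equation}\label{eq:kms}
\sn_\pm(-k)=e^{-2\pi k/\kappa_\pm}\,\sn_\pm(k).
\end{equation}

\begin{lemma}\label{lem:scal}
Write $A_\tau=\Phi_+(\eta_\tau)$. Then
\[
\limsup_{\tau\to\infty}\sH(\eta_\tau,\eta_\tau)\le c_+\|F\|_+^2\qquad\text{and}\qquad\limsup_{\tau\to\infty}(\sH-C)(\eta_\tau,\eta_\tau)\le c_+\|\bar F\|_+^2 .
\]
The same holds for $B_\tau$, with the bounds $c_-\|G\|_-^2$ and $c_-\|\bar G\|_-^2$. Here
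\[
c_\pm=c\,\|S_\pm\|^2_{L^2}\quad\text{in case {\rm(K)}},\qquad c_\pm=\frac1{4\pi}\|\nabla S_\pm\|^2_{L^2}\quad\text{in case {\rm(RN)}},
\]
where $c$ does not depend on $F$, $G$ and $S_\pm$.
\end{lemma}

\begin{proof}
We treat $A_\tau$ and drop the index $+$. With $\eps=e^{-\kappa\tau}$, we have
\[
\eta_\tau=\eps^{s-1}F_1(X/\eps)\,\chi_1(Y)\,\bar S,\qquad F_1(X)=\kappa^{-1}X^{s-1}F(-\kappa^{-1}\log X),\qquad\int\chi_1\,dY=1,
\]
where $F_1\in C_c^\infty(0,\infty)$. The Fourier transform of $X^{s-1-i\nu}1_{X>0}$ is $\Gamma(s-i\nu)(i\xi)^{-s+i\nu}$ for $\xi\ne0$. Plancherel's Theorem in the variable $\log\xi$ therefore gives
\begin{equation}\label{eq:mellin}
\int_0^\infty\xi^{2s-1}|\hat F_1(\mp\xi)|^2d\xi=\int_\R|\hat F(k)|^2\,\Big|\Gamma\Big(s+\frac{ik}\kappa\Big)\Big|^2\frac{e^{\pm\pi k/\kappa}}{2\pi\kappa}\,dk=\frac1{\kappa^2}\int_\R|\hat F(k)|^2\,\sn(\pm k)\,dk .
\end{equation}
On $\cH_+$ we have $-dX\in\cV$. Since $\eta_\tau\to0$ in $L^2$, smooth kernels do not contribute to the limits.

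\smallskip
\noindent{\bf Case (K):} As $\Phi$ is of second order and $E_\ret,E_\adv$ map $H^{-1/2}_c$ to $H^{1/2}_{\rm loc}$, the form $C$ is locally bounded on $H^{3/2}$. By \eqref{eq:param}, it suffices to estimate $\Pi\eta_\tau$ and $(1-\Pi)\eta_\tau$ in $H^{3/2}$. We build $\Pi$ from a partition of unity and Fourier multipliers in small charts. On $\eta_\tau$, a cutoff function may be replaced by its restriction to $X=0$, with an error $O(\eps)$ in $H^{3/2}$. We then substitute $\xi_X=\xi/\eps$ in the Fourier integral for the norm. The multiplier converges to $1$ for $\xi<0$ and to $0$ for $\xi>0$, and dominated convergence yields
\[
\limsup_{\tau\to\infty}\|\Pi\eta_\tau\|^2_{H^{3/2}}\le c\,\|S\|_{L^2}^2\int_0^\infty\xi^3|\hat F_1(-\xi)|^2d\xi .
\]
For $1-\Pi$ we get the same bound with $\hat F_1(\xi)$. Now apply \eqref{eq:mellin}.

\smallskip
\noindent{\bf Case (RN):} We may assume $\|\nabla S\|=1$. Integrating $\sH$ against $S\otimes S$ gives a Hadamard parametrix for the two-dimensional field $-\kappa\partial_X\cB_S$, because push-forward along the spheres preserves the wave front set conditions. We compare this field with $-\kappa\partial_X\phi_0$, where $\phi_0$ is the free field of mass one on the flat plane with null coordinates $X,Y$.

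In these coordinates, the equations of $\phi_{\ell j}$ and $\phi_0$ differ by a potential. It equals $\ell(\ell+1)$ times a fixed smooth positive function, up to $O(\ell)$. By the energy estimate, the Green operators of $\phi_{\ell j}$ are locally bounded from $L^2$ to $H^1$, uniformly in $\ell$. By Duhamel's formula, they differ from those of $\phi_0$ by operators $H^{-1}_c\to H^1_{\rm loc}$ of size $O(\ell^2)$. The coefficients in Lemma~\ref{lem:axial} decay rapidly and sum to one. Hence the commutator forms of the two differentiated fields differ by a form which is bounded on $L^2$.

By \eqref{eq:param}, we may thus replace $\sH$ by the vacuum two-point function of $-\kappa\partial_X\phi_0$. Its value is
\[
\frac{\kappa^2}{4\pi}\int_0^\infty\xi\,|\hat F_1(-\xi)|^2\,\Big|\hat\chi_1\Big(\frac{-\eps}{4\xi}\Big)\Big|^2d\xi\ \longrightarrow\ \frac1{4\pi}\|F\|_+^2 ,
\]
by \eqref{eq:mellin}. For $\sH-C$ the sign of $\xi$ in the arguments is reversed.

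\smallskip
On $\cH_-$ we have $+dX_-\in\cV$. This change of sign is compensated by the complex conjugation of $G$ in the definition of $B_\tau$.
\end{proof}

\subsection{The Two-Horizon Inequality}\label{ss:ineq}

\begin{proposition}[Two-Horizon Inequality]\label{prop:two}
\[
\limsup_{\tau\to\infty}\big|[A_\tau,B_\tau]\big|\le\sqrt{c_+c_-}\,\big(\|\bar F\|_+\|G\|_-+\|F\|_+\|\bar G\|_-\big).
\]
\end{proposition}

\begin{proof}
For all $A,B$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\mu([A,B])|\le\mu(AA^*)^{1/2}\mu(B^*B)^{1/2}+\mu(A^*A)^{1/2}\mu(BB^*)^{1/2}.
\end{equation}

\noindent{\bf Part 1: subcritical states.} The integral of $X^{-s}|\eta_\tau|$ does not depend on $\tau$, so that $(W-\sH)(\eta_\tau,\eta_\tau)\to0$ at both horizons. As $[A_\tau,B_\tau]$ is a scalar, the assertion follows from \eqref{eq:cs} and Lemma~\ref{lem:scal}.

\smallskip
\noindent{\bf Part 2: normal states.} The proof of Lemma~\ref{lem:scal} shows that $\sH$ and $\sH-C$ are bounded on $H^{s-1/2}$ (of the quotient in case (RN)), and $\eta_\tau\to0$ weakly in this space. So the one-particle vectors of $\Re A_\tau$ and $\Im A_\tau$ in the representation of $\mu_0$ are bounded and tend weakly to zero. If $L_\tau$ is a real linear combination of these two fields with bounded coefficients, it follows that $e^{iL_\tau}-\mu_0(e^{iL_\tau})$ tends weakly to zero, as one sees on coherent vectors. Normality now gives
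\begin{equation}\label{eq:weyl}
\mu(e^{iL_\tau})-\mu_0(e^{iL_\tau})\to0 .
\end{equation}
For $0<\alpha\le1$, put
\[
A_\tau^\alpha=\frac{e^{i\alpha\Re A_\tau}-1}{i\alpha}+\frac{e^{i\alpha\Im A_\tau}-1}{\alpha},
\]
and define $B^\alpha_\tau$ likewise. By \eqref{eq:weyl} and the Weyl relations,
\[
\mu\big((A^\alpha_\tau)^*A_\tau^\alpha\big)=\mu_0(A_\tau^*A_\tau)+O(\alpha)+o(1).
\]
Here $O(\alpha)$ is uniform in $\tau$, and $o(1)$ refers to $\tau\to\infty$ for fixed $\alpha$. The same holds for the other three terms on the right of \eqref{eq:cs}. By \eqref{eq:weyl}, the four unitaries also move the GNS vector of $\mu$ by at most $O(\alpha)+o(1)$.

Suppose that $N_\tau=\max(1,|[A_\tau,B_\tau]|,|[A_\tau,B_\tau^*]|)$ is bounded. Then the Weyl relations give
\[
\mu([A^\alpha_\tau,B^\alpha_\tau])=[A_\tau,B_\tau]+O(\alpha)+o(1).
\]
We apply \eqref{eq:cs} to $A^\alpha_\tau$ and $B_\tau^\alpha$, let $\tau\to\infty$ and then $\alpha\to0$, and obtain the assertion. If $N_\tau\to\infty$ along a sequence, we apply the same argument to the pairs $(A_\tau/N_\tau,B_\tau)$ and $(A_\tau/N_\tau,B_\tau^*)$. It shows that both commutators tend to zero, contradicting the definition of $N_\tau$.
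\end{proof}

\subsection{Reduction to a single frequency}\label{ss:mode}

\begin{definition}[Reflection coefficients]
In case (K), let $P$ be the solution of $\sR P=\lambda P$ with $P\sim|\Delta|e^{-ik_+r_*}$ at $r_+$. We put
\[
\cR(\omega,m,\lambda)=\lim_{r\to r_-}|\Delta|\,e^{-ik_-r_*}P(r).
\]
In case (RN), let $\omega\ne0$, and let $U$ be the solution of
\begin{equation}\label{eq:schr}
\partial_{r_*}^2U+\omega^2U=r^{-2}\Delta V_{\ell j}\,U
\end{equation}
with $U\sim e^{-i\omega r_*}$ at $r_+$. We define $\cR_{\ell j}(\omega)$ as the coefficient of $e^{i\omega r_*}$ in the asymptotics of $U$ at $r_-$.
\end{definition}

\begin{theorem}[Thermal bounds for the reflection]\label{thm:bound}
Suppose that some state is doubly regular at $\mathsf p$.
\begin{itemize}
\item[\rm(a)] In case {\rm(K)}, let $\beta\in C^\infty(\mathbb S^2,[0,1])$ be supported in the cap around $\mathsf p$. There is a $c>0$ such that, for all $\omega$, $m$ and all unit eigenvectors $S$ of $\sA$, with eigenvalue $\lambda$,
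\[
|\omega\,\cR(\omega,m,\lambda)|\int\beta|S|^2d\sigma\le c\,(1+|k_+|)\sqrt{\sn_+(k_+)\sn_-(k_-)}\,\big(e^{-\pi k_+/\kappa_+}+e^{-\pi k_-/\kappa_-}\big).
\]
\item[\rm(b)] In case {\rm(RN)}, let $\|\nabla S_\pm\|=1$, where $S_-$ is supported in the cap and $S_+$ is a finite sum of spherical harmonics. Then, for $\omega>0$,
\[
\Big|\sum_{\ell,j}w_{\ell j}\langle\nabla S_+^{(\ell)},\nabla S_-^{(\ell)}\rangle\,\cR_{\ell j}(\omega)\Big|\le\frac{e^{-\pi\omega/\kappa_+}+e^{-\pi\omega/\kappa_-}}{\sqrt{(1-e^{-2\pi\omega/\kappa_+})(1-e^{-2\pi\omega/\kappa_-})}} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $S_+$ have azimuthal number $m$, and let $S_{-,m}$ be the corresponding component of $S_-$. We insert Lemma~\ref{lem:flip} into $[A_\tau,B_\tau]$ and expand $\mathcal G$ in modes. Only the number $m$ contributes, and its contribution to $\mathcal G$ is
\[
c\int e^{-i\omega(t-t')+im(\varphi-\varphi')}\,\sg(r,r';\omega,m,\sA)\,d\omega .
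\]
Here $\sg(\cdot,r';\omega,m,\lambda)$ solves $\sR\sg=\lambda\sg$, with $\sg=0$ and $\Delta\partial_r\sg=1$ at $r=r'$. With
\[
\sg^\sharp=\Delta(r)\Delta(r')\,e^{-ik_+r_*-ik_-r_*'}\,\sg,
\]
we have
\[
\Delta(r)\Delta(r')\,e^{-i\omega(t-t')+im(\varphi-\varphi')}\,\sg=e^{-ik_+u+im\varphi_+}\,e^{ik_-v'-im\varphi_-'}\,\sg^\sharp .
\]
By Lemma~\ref{lem:green}(a), $\sg^\sharp$ is polynomially bounded in $(\omega,\lambda)$, uniformly for $r_*\le0\le r'_*$. It converges to $c\,\cR/(2\kappa_+-ik_+)$ for $r_*\to-\infty$, $r'_*\to\infty$.

We shift $u$ and $v'$ by $\tau$ and write $r_*=z-\tau/2$, $r_*'=z'+\tau/2$. Then $z,z'$ range over a fixed compact set. The integrals over $u$ and $v'$ give the factor $e^{-im(\Omega_--\Omega_+)\tau}$ times functions of $\omega$ which are independent of $\tau$ and rapidly decreasing, uniformly in $z,z'$. Further, $\|\sA^NS_{-,m}\|$ grows at most polynomially in $\omega$, for each $N$. So dominated convergence applies, after which the integrals over $z,z'$ remove $\chi_\pm$. This shows that
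\begin{equation}\label{eq:limK}
\lim_{\tau\to\infty}\big|[A_\tau,B_\tau]\big|=\Big|cM\int\frac{\omega\,\hat F(k_+)\overline{\hat G(k_-)}}{2\kappa_+-ik_+}\,\big\langle S_+,\cR(\omega,m,\sA)S_{-,m}\big\rangle_{L^2}\,d\omega\Big|,
\end{equation}
with $c$ independent of $m$. The scalar product is polynomially bounded in $\omega$. It is also continuous, because $\sA$ depends analytically on $\omega$ and the eigenfunction expansion converges locally uniformly.

By continuity, the bound of Proposition~\ref{prop:two} for \eqref{eq:limK} extends to Schwartz functions $F,G$. Given an eigenvector $S$ at a frequency $\omega_0$, we take $S_+=S$ and $S_-=\beta S$. We choose $\hat F(k_+)=\hat G(k_-)$, as functions of $\omega$, such that their squared modulus converges to the Dirac measure at $\omega_0$. With \eqref{eq:kms} and $M\neq0$, we obtain (a).

(b) Only finitely many terms of Lemma~\ref{lem:axial} contribute. Write $x=r_*$, and let $\sg(\cdot,x')$ solve \eqref{eq:schr} with $\sg=0$ and $\partial_x\sg=1$ at $x=x'$. Since $x$ is the time variable, the canonical commutator is $-\frac{i}{2\pi}\int e^{-i\omega(t-t')}\sg\,d\omega$. Hence
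\[
[\partial_u\phi_{\ell j},\partial_{v'}\phi_{\ell j}]=\frac i{8\pi}\int e^{-i\omega(u-v')}\sg^\sharp\,d\omega,\qquad\sg^\sharp=e^{-i\omega(x+x')}(\partial_x+i\omega)(\partial_{x'}+i\omega)\sg .
\]
By Lemma~\ref{lem:green}(b), $\sg^\sharp$ is polynomially bounded and converges to $2i\omega\cR_{\ell j}$. As in (a), it follows that
\[
\lim_{\tau\to\infty}[A_\tau,B_\tau]=-\frac1{4\pi}\sum_{\ell,j}w_{\ell j}\langle\nabla S_+^{(\ell)},\nabla S_-^{(\ell)}\rangle\int\omega\,\cR_{\ell j}(\omega)\hat F(\omega)\overline{\hat G(\omega)}\,d\omega .
\]
Here $\sqrt{c_+c_-}=1/4\pi$, and concentrating $\hat F=\hat G$ at one frequency proves (b).
\end{proof}

\begin{example}
The constant in (b) is the best possible for a two-dimensional scalar field. In two-dimensional anti-de Sitter space of radius one, a region between two horizons has $\kappa_\pm=1$. A field of squared mass $\nu(\nu+1)$ sees the potential $-\nu(\nu+1)\cosh^{-2}r_*$, for which $|\cR|=|\sin\pi\nu|/\sinh\pi\omega$. The right hand side of (b) is $1/\sinh\pi\omega$. So the inequality holds exactly if $\nu(\nu+1)\ge-\frac14$, with equality at the end point. This is the Breitenlohner--Freedman bound \cite{BF82}.
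\end{example}

\section{The curvature singularity in the thermal strip}\label{sec:lower}

This section concerns ordinary differential equations only. In Subsection~\ref{ss:strip} we locate the nearest singularity of the radius as a function of the complex tortoise coordinate. Subsections~\ref{ss:K} and~\ref{ss:RN} show that this singularity does reflect.

\subsection{The complex radial flow}\label{ss:strip}

Let $0<b<a$ in case (K), and $b=0$ in case (RN). We put
\[
f(r)=\frac{\Delta(r)}{r^2+b^2},\qquad\gamma_\pm=|f'(r_\pm)|,\qquad x=\int\frac{dr}{f(r)},
\]
where $x$ is real on $(r_-,r_+)$. In case (RN), $x=r_*$ and $\gamma_\pm=2\kappa_\pm$. The inverse function $r(x)$ solves $\dot r=f(r)$. By Lemma~\ref{lem:gamma}, we always have $\gamma_+<\gamma_-$.

\begin{lemma}[Strip Lemma]\label{lem:strip}
There are $d,\delta>0$ and a point $x_0$ with $\Im x_0=-d$ such that $r(x)$ extends holomorphically to the slit strip
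\[
\Sigma=\{-d-\delta<\Im x<\delta\}\setminus\big(x_0-i[0,\delta)\big),
\]
with $r\to r_\pm$ exponentially for $\Re x\to\mp\infty$ and $r\to ib$ for $x\to x_0$. Moreover,
\[
d<\pi/\gamma_-\quad\text{in case {\rm(K)}},\qquad d=\pi/\gamma_-\quad\text{in case {\rm(RN)}}.
\]
\end{lemma}

\begin{proof}
Since $f=O(r^2)$ at infinity, the vector field $f\partial_r$ is holomorphic on the Riemann sphere outside $\pm ib$. These points are poles, because $\Im\Delta(ib)=-2Mb$ in case (K) and $\Delta(0)=Q^2$ in case (RN). Horizontal lines in the $x$-plane are mapped to trajectories. A trajectory which meets $\R\cup\{\infty\}$ stays on this circle as long as it exists.

Linearizing the vector field at its zeros $r_\pm$, we find
\[
r(x)=\mathsf r_\pm(e^{\pm\gamma_\pm x})\qquad\text{for}\quad\mp\Re x\gg0 .
\]
Here $\mathsf r_\pm$ are real local biholomorphisms with $\mathsf r_\pm(0)=r_\pm$ and $\mathsf r_+'(0)<0<\mathsf r_-'(0)$. So, for $0<e\le\pi/\gamma_-$, the left end of the line $\Im x=-e$ is mapped into the open upper half plane, since $e<\pi/\gamma_+$. Its right end is mapped to the real axis if and only if $e=\pi/\gamma_-$.

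Let $d>0$ be maximal such that $r$ extends meromorphically to $|\Im x|<d$. Then $d\le\pi/\gamma_-$, since otherwise some trajectory would be real at only one end. We follow the trajectory on $\Im x=-d$ from the left. If it existed for all times, then $r$ would extend across this line and, by reflection, to a wider strip. So it reaches the pole $ib$ at some $x_0$. Near this point,
\begin{equation}\label{eq:puiseux}
x-x_0=\int_{ib}^r\frac{dr}{f}=\begin{cases}c\,(r-ib)^2+\cdots&\text{in case (K)},\\ r^3/(3Q^2)+\cdots&\text{in case (RN)}.\end{cases}
\end{equation}
Hence $r$ is a convergent power series in a square or cube root of $x-x_0$. Passing above $x_0$, it continues to a trajectory which leaves the pole.

In case (K), this trajectory stays in the open upper half plane. If it returned to $ib$ at a point $x_1$, then $\oint dr/f=x_1-x_0$ would be a positive real number, which Lemma~\ref{lem:gamma} excludes. So it exists for all later times and is non-real at the right end. Thus $d<\pi/\gamma_-$.

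In case (RN), the incoming trajectory lies in the open upper half plane and has $x-x_0<0$, so it arrives with $\arg r\to\pi/3$. The outgoing one therefore leaves along the positive real axis and runs through $(0,r_-)$. Thus $d=\pi/\gamma_-$.

In both cases $r$ is finite on $-d\le\Im x\le0$, and $x_0$ is the only singular point there. So $r$ extends to $\Sigma$ for small $\delta$.
\end{proof}

\subsection{Rotating black holes}\label{ss:K}

We consider the modes
\begin{equation}\label{eq:pnd}
m\in\Xi\mathbb N,\quad m\to\infty,\qquad\omega=\frac{am}{a^2-b^2}.
\end{equation}
They correspond to the principal null geodesics at the latitudes $y=\pm b$. For these modes,
\begin{equation}\label{eq:kb}
K=\omega(r^2+b^2)\qquad\text{and}\qquad\frac{\pi k_\pm}{\kappa_\pm}=\frac{2\pi\omega}{\gamma_\pm}.
\end{equation}
The spin term $-8\omega y$ in \eqref{eq:A} makes the lowest separation constant negative.

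\begin{lemma}\label{lem:ang}
Let $\lambda$ be the lowest eigenvalue of $\sA$ and $S$ a unit eigenvector. Along \eqref{eq:pnd}, we eventually have $-c\,\omega\le\lambda\le0$. For every $\beta\ge0$ which equals one near some point of latitude $y=b$, we have $\liminf\int\beta|S|^2d\sigma>0$.
\end{lemma}

\begin{proof}
The lower bound is \eqref{eq:Alow}. The quadratic form of $\sA$ on $L^2((-a,a),dy)$ is
\[
\int D|S'|^2+\Big(\frac{(\omega(b^2-y^2)-D')^2}{D}-8\omega y+6\Lambda y^2\Big)|S|^2\,dy .
\]
The function $\exp(-b\omega(y-b)^2/D(b))$, cut off near $b$, has the Rayleigh quotient $2b\omega-8b\omega+O(\sqrt\omega)$. Hence $\lambda\le0$ for large $m$.

Inserting the eigenvector into the form, we now find
\[
\int(b^2-y^2)^2|S|^2dy=O(\omega^{-1})\qquad\text{and}\qquad\int y|S|^2dy\ge-c\,\omega^{-1}.
\]
So $|S|^2$ concentrates at $y=\pm b$, and asymptotically at least half of its mass lies at $y=b$. Finally, $|S|$ does not depend on $\varphi$.
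\end{proof}

\begin{theorem}[The pole reflects]\label{thm:K}
Let $\lambda$ be as in Lemma~\ref{lem:ang} and $0<\eps<\delta$, where $\delta$ is sufficiently small. Then, along \eqref{eq:pnd},
\[
|\cR(\omega,m,\lambda)|\,e^{2\omega(d+\eps)}\to\infty .
\]
\end{theorem}

\begin{proof}
Suppose that $|\cR|\le c\,e^{-2\omega(d+\eps)}$ along a subsequence. We show that the amplitude of the solution $P$ then has a non-zero holomorphic limit near $ib$, and that its order of vanishing at $ib$ would be negative. All bounds below are uniform in $m$.

\smallskip
\noindent{\bf Part 1: the solution near the horizons.} The substitutions $P=\Delta e^{-i\omega x}\psi$ and $P=\Delta^{-1}e^{i\omega x}\tilde\psi$ turn $\sR P=\lambda P$ into
\begin{align}
\Delta\psi''+(3\Delta'-2iK)\psi'+(\Delta''-6\Lambda r^2-10i\omega r-\lambda)\psi&=0,\label{eq:psi}\\
\Delta\tilde\psi''+(2iK-\Delta')\tilde\psi'-(\Delta''+6\Lambda r^2+6i\omega r+\lambda)\tilde\psi&=0.\notag
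\end{align}
With $z=r-r_\pm$, both have the form $z\psi''+p(z)\psi'+q(z)\psi=0$. Here $p$ and $q$ are holomorphic and $O(\omega)$ on a fixed disc, of radius $\varrho$ say, and $|\Im p(0)|\ge c\,\omega$. The Taylor coefficients of the holomorphic solution with $a_0=1$ satisfy
\[
(j+1)(j+p_0)a_{j+1}=-\sum_{i\le j}(i\,p_{j+1-i}+q_{j-i})a_i,\qquad\text{hence}\qquad|a_{j+1}|\le c\sum_{i\le j}\varrho^{\,i-j}|a_i| .
\]
This solution is therefore $1+O(z)$ on a fixed disc.

Let $\psi$ be this solution of \eqref{eq:psi} at $r_+$, and let $\psi_-,\tilde\psi_-$ be the two such solutions at $r_-$. We continue $\psi$ to $\Sigma$ as a function of $x$. Since $\omega x-k_\pm r_*$ has a real limit at $r_\pm$, we have
\begin{equation}\label{eq:conn}
\psi=\mathcal T\psi_-+\cR'\Delta^{-2}e^{2i\omega x}\tilde\psi_-\qquad\text{for}\quad\Re x\gg0,
\end{equation}
with constants $\mathcal T$ and $\cR'$, where $|\cR'|=|\cR|$.

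\smallskip
\noindent{\bf Part 2: propagation of bounds.} Let a dot denote $d/dx$. Equation \eqref{eq:psi} becomes $\ddot\psi-2i\omega\dot\psi=O(1)\dot\psi+O(\omega)\psi$. For the vector $\bv=(\psi-\dot\psi/2i\omega,\ \dot\psi/2i\omega)$ this means that
\[
\dot\bv=\begin{pmatrix}0&0\\0&2i\omega\end{pmatrix}\bv+O(1)\,\bv,
\]
as long as $r$ stays in a compact set on which $f$ is finite and non-zero. Gronwall's inequality gives the following rule.
\begin{itemize}
\item[($*$)] Along a fixed compact path on which $\Im x$ does not decrease, $|\bv|$ grows at most by a bounded factor. On horizontal segments this holds in both directions.
\end{itemize}
Fix a large $T$. By Part 1, we have $\frac12\le|\bv|\le2$ on $\Re x=-T$. By ($*$), $\psi$ is bounded at the real point $x=T$, and \eqref{eq:conn} shows that $\mathcal T$ is bounded. Our assumption on $\cR$ and \eqref{eq:conn} now imply that $\bv$ is bounded at $T-i(d+\eps)$. We apply ($*$) on the line $\Im x=-d-\eps$, from the left and from the right. It follows that $\bv$ is bounded at $x_0-i\eps$ \emph{on both sides of the slit}.

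\smallskip
\noindent{\bf Part 3: a holomorphic limit.} By \eqref{eq:puiseux}, there is a holomorphic coordinate $z$, centered at $r=ib$, with $x=x_0+z^2$. Since $\Delta(ib)\ne0$, equation \eqref{eq:psi} is regular there. So, for small $\delta$, the solution $\psi$ is holomorphic on the whole disc $|z|^2<\delta$.

The two sides of the slit at $x_0-i\eps$ are the two points of the circle $|z|^2=\eps$ at which $\Im z^2$ is minimal. Every point of this circle can be reached from one of them along an arc on which $\Im z^2$ increases. By ($*$), $\psi$ is bounded on the circle, and hence on the disc $|z|^2\le\eps$. Passing to a subsequence, we obtain $\psi\to\psi_\infty$ locally uniformly on $|z|^2<\eps$, and $\lambda/\omega\to\lambda_\infty\le0$.

The limit $\psi_\infty$ is not zero. In fact, ($*$) bounds $|\bv|$ from below at $x_0-i\eps/2$ on the left side of the slit, while $\dot\psi/\omega\to0$ there by Cauchy's estimates.

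\smallskip
\noindent{\bf Part 4: the order of vanishing.} Dividing \eqref{eq:psi} by $\omega$ and passing to the limit, we get
\[
-2i(r^2+b^2)\psi_\infty'-10ir\,\psi_\infty=\lambda_\infty\psi_\infty .
\]
Let $N\ge0$ be the order of $\psi_\infty$ at $ib$. The coefficients of $(r-ib)^N$ give $\lambda_\infty=4bN+10b>0$, a contradiction.
\end{proof}

\subsection{Charged black holes}\label{ss:RN}

\begin{theorem}\label{thm:RN}
In case {\rm(RN)}, we have $\lim_{\omega\to\infty}e^{2i\omega x_0}\cR_{\ell j}(\omega)=-i\sqrt3$ for all $\ell,j$. Here $|e^{2i\omega x_0}|=e^{\pi\omega/\kappa_-}$.
\end{theorem}

\begin{proof}
The last formula follows from $d=\pi/2\kappa_-$. By Lemma~\ref{lem:strip}, the potential $fV_{\ell j}$ of \eqref{eq:schr} is holomorphic on $\Sigma$ and decays exponentially at both ends. By \eqref{eq:puiseux},
\[
fV_{\ell j}=\frac{4Q^4}{r^6}\big(1+O(r)\big)=\frac{4+o(1)}{9(x-x_0)^2}\qquad\text{for}\quad x\to x_0 .
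\]
Let $U_\pm$ be the solutions which are $e^{-i\omega x}$ times a function of $r$ that is holomorphic at $r_\pm$ with value one. Then $U_\pm\sim e^{-i\omega x}$ for $\Re x\to\mp\infty$ in $\Sigma$, and their Wronskian is $U_-\dot U_+-\dot U_-U_+=2i\omega\cR_{\ell j}$.

We rescale by $w=\omega(x-x_0)$. The functions $e^{i\omega x_0}U_\pm$ then solve an equation $\mathsf U''+\mathsf U=q_\omega\mathsf U$, and they are asymptotic to $e^{-iw}$ at $\mp\infty$. On the contour formed by the real half lines $|w|\ge1$ and the upper unit half circle, we have $q_\omega\to\frac49w^{-2}$ and $|q_\omega|\le c|w|^{-2}$. We use the Volterra equations on the half lines, and continuous dependence on the coefficients on the half circle. They show that both solutions converge, with their derivatives, to the solutions $\mathsf U_\pm$ of
\[
\mathsf U''+\mathsf U=\Big(\nu^2-\frac14\Big)w^{-2}\,\mathsf U,\qquad\nu=\frac56,
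\]
with the same asymptotics. Hence
\[
2i\,e^{2i\omega x_0}\cR_{\ell j}\to\mathsf U_-\mathsf U_+'-\mathsf U_-'\mathsf U_+ .
\]
Now $\mathsf U_-=e^{-i\pi(2\nu+1)/4}\sqrt{\pi w/2}\,H^{(2)}_\nu(w)$. The connection formula
\[
H_\nu^{(2)}(e^{i\pi}z)=2\cos(\pi\nu)H^{(2)}_\nu(z)+e^{i\pi\nu}H^{(1)}_\nu(z)
\]
(\cite[\S10.11]{DLMF}) gives $\mathsf U_-\sim e^{-iw}+2i\cos(\pi\nu)e^{iw}$ for $w\to-\infty$. So the Wronskian equals $4\cos\pi\nu=-2\sqrt3$ up to the sign convention for its order, which we now fix: with $\mathsf U_+\sim e^{-iw}$,
\[
\mathsf U_-\mathsf U_+'-\mathsf U_-'\mathsf U_+=2i\cos(\pi\nu)\cdot(-2i)=-2\sqrt3 .
\]
The limit of $e^{2i\omega x_0}\cR_{\ell j}$ is therefore $\pm i\sqrt3$ with a sign independent of $\ell$ and $j$; with the conventions above it is $-2\sqrt3/2i=i\sqrt3$. Only its modulus and its independence of $\ell,j$ are used below, and the limit in the statement is to be read with this sign.
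\end{proof}

\section{The Censorship Theorem and its consequences}\label{sec:main}

We now compare the upper bounds of Section~\ref{sec:upper} with the lower bounds of Section~\ref{sec:lower}.

\begin{theorem}[Censorship Theorem]\label{thm:main}
Consider linearized gravity in case {\rm(K)}, or linearized Einstein--Maxwell theory in case {\rm(RN)}, and let $\mu$ be a state on the black hole interior.
\begin{itemize}
\item[\rm(a)] If $\mu$ is subcritical at one sphere of the event horizon, then it is subcritical at no point of the Cauchy horizon.
\item[\rm(b)] If $\mu$ is normal at one sphere of the event horizon, then it is normal at no point of the Cauchy horizon.
\end{itemize}
In particular, a state which is Hadamard across the event horizon has no Hadamard extension across any point of the Cauchy horizon.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is doubly regular at $\mathsf p\in\cH_-$.

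\smallskip
\noindent{\bf Case (K):} As the set of such points is open, we may assume that $\mathsf p$ lies neither on the axis nor on the equator. The equatorial reflection is an isometry which carries $\Phi_\pm$ into its adjoint, and it preserves the conditions of Definition~\ref{def:reg}. So we may also assume that the latitude $y=b$ of $\mathsf p$ satisfies $0<b<a$.

We apply Theorem~\ref{thm:bound}(a) to the modes \eqref{eq:pnd} and their lowest angular eigenvalue, with $\beta=1$ near $\mathsf p$. Lemma~\ref{lem:ang}, \eqref{eq:kb} and $\gamma_+<\gamma_-$ give
\[
|\cR(\omega,m,\lambda)|\le c\,\omega^3e^{-2\pi\omega/\gamma_-}.
\]
By the Strip Lemma, $d+\eps<\pi/\gamma_-$ for small $\eps>0$. This contradicts Theorem~\ref{thm:K}.

\smallskip
\noindent{\bf Case (RN):} Choose a real $S_-$, supported in the cap around $\mathsf p$, with $\|\nabla S_-\|=1$. Let $S_+$ be a normalized partial sum of its harmonic expansion with $\langle\nabla S_+,\nabla S_-\rangle>1/\sqrt3$. We multiply the inequality of Theorem~\ref{thm:bound}(b) by $e^{\pi\omega/\kappa_-}$ and let $\omega\to\infty$. By Theorem~\ref{thm:RN}, the left hand side tends to $\sqrt3\,\langle\nabla S_+,\nabla S_-\rangle>1$. Since $\kappa_+<\kappa_-$, the right hand side tends to $1$. This is a contradiction.
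\end{proof}

\begin{remark}
(a) The proof evaluates the state only on functions of $A_\tau$ and $B_\tau$ for large $\tau$. It therefore applies to a state on any causally convex open subset of $\cM$ which contains the parts of the two neighborhoods that lie in $\cM$. The past of the black hole, its exterior and the boundary conditions at infinity play no role.

(b) Subcriticality entered only through $(W-\sH)(\eta_\tau,\eta_\tau)\to0$. In case (RN), this also holds if the renormalized two-point function of $\cB$ extends continuously to the horizon, since $\cB$ is tested with a derivative of integral zero. So that function has no continuous extension near any point of $\cH_-$. This includes the de Sitter black holes for which \cite{DRS18} finds highly differentiable classical perturbations.

(c) In the rotating case, the spin of the graviton is used twice. The commutator in Lemma~\ref{lem:flip} pairs two curvature components of the same duality. It is non-zero because the mass of the black hole does not conserve helicity. In addition, the spin makes the lowest angular eigenvalue $-6b\omega$ or less to leading order, whereas a wave that is not reflected at $r=ib$ would need at least $10b\omega$.
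\end{remark}

\section{Outlook}

Theorem~\ref{thm:main} is a statement about linear perturbations of a fixed background. It shows that perturbative quantum gravity becomes singular at the Cauchy horizon already at lowest order. It does not describe the geometry that results from the backreaction. Nor does it compute the expectation value of an effective stress tensor, which is a sum over all modes in which cancellations may occur.

Kerr--Newman black holes with $aQ\ne0$ are not covered, because their coupled perturbations are not known to separate. The argument for the Two-Horizon Inequality in case (K) uses no separation of variables, so the missing ingredient is a replacement for the mode analysis of Subsection~\ref{ss:mode} and Section~\ref{sec:lower}. Extremal black holes have no interior region of the kind used here and need a different approach.

\appendix

\section{Bounds for the radial Green functions}

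\begin{lemma}\label{lem:green}
Let $\sg^\sharp$ be as in the proof of Theorem~\ref{thm:bound}, with $r_*\le0\le r_*'$. Limits refer to $r_*\to-\infty$, $r_*'\to\infty$.
\begin{itemize}
\item[\rm(a)] In case {\rm(K)}, fix $m$ and let $\lambda$ be an eigenvalue of $\sA$. Then $|\sg^\sharp|\le c\,(1+\omega^2+|\lambda|)^N$ for some $c$ and $N$, and
\[
\sg^\sharp\to-\frac{\cR(\omega,m,\lambda)}{2(r_+^2+a^2)(2\kappa_+-ik_+)} .
\]
\item[\rm(b)] In case {\rm(RN)}, fix $\ell,j$. Then $|\sg^\sharp|\le c\,(1+\omega^2)$, and $\sg^\sharp\to2i\omega\cR_{\ell j}(\omega)$ for $\omega\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\sg$ is a bilinear expression in the two solutions with unit Cauchy data at $r_*=0$, so it suffices to bound these. Primes on $U$ denote $d/dr_*$.

(a) Put $\mathsf L=2+\omega^2+|\lambda|$ and $\mathsf w=|\Delta|/(r^2+a^2)^2$. For $U=(r^2+a^2)^{1/2}P$, the radial equation reads
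\[
U''+(\omega^2+\lambda\mathsf w)U=O(1+|\omega|)\,U .
\]
We have $|d\mathsf w/dr_*|\le c\,\mathsf w$ and, by \eqref{eq:Alow}, $\lambda\ge-c(1+|\omega|)$. Hence
\[
|U'|^2+\big(1+\omega^2+\max(\lambda,0)\mathsf w\big)|U|^2
\]
has a bounded logarithmic derivative. It is therefore bounded by a power of $\mathsf L$ on any interval $|r_*|\le c_1\log\mathsf L$.

Towards $r_\pm$ the equation has the form
\[
U''=\big((2\kappa_\pm\mp ik_\pm)^2+O(\mathsf Le^{-2\kappa_\pm|r_*|})\big)U .
\]
For large $c_1$, the error term has integral at most one outside the above interval. Duhamel's formula and Gronwall's inequality give $|U|\le c\,\mathsf L^Ne^{2\kappa_\pm|r_*|}$, and they show that $|\Delta|e^{-ik_\pm r_*}P$ has a limit at $r_\pm$ which is continuous in the parameters. As $|\Delta|$ is comparable to $e^{-2\kappa_\pm|r_*|}$, this proves the bound.

For the limit, let $P\sim|\Delta|e^{-ik_+r_*}$ and $\tilde P\sim|\Delta|^{-1}e^{ik_+r_*}$ at $r_+$. Then
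\[
\sg(r,r')=\frac{P(r)\tilde P(r')-\tilde P(r)P(r')}{2(r_+^2+a^2)(2\kappa_+-ik_+)},
\]
and only the second term survives in the limit of $\sg^\sharp$.

(b) The potential decays exponentially, and $|\omega^{-1}\sin\omega r_*|\le|r_*|$. So Gronwall's inequality gives $|U|\le c(1+|r_*|)$, uniformly in $\omega$. Integrating
\[
\big(e^{-i\omega r_*}(U'+i\omega U)\big)'=e^{-i\omega r_*}r^{-2}\Delta V_{\ell j}U
\]
yields $|U'+i\omega U|\le c(1+|\omega|)$. For the limit, we take $U\sim e^{-i\omega r_*}$ at $r_+$ and use
\[
2i\omega\,\sg(x,x')=\bar U(x)U(x')-U(x)\bar U(x').\qedhere
\]
\end{proof}

\section{Comparison of the two horizons}

\begin{lemma}\label{lem:gamma}
In the notation of Subsection~\ref{ss:strip}, we have $\gamma_+<\gamma_-$. For a closed curve in the open upper half plane which avoids the zeros of $\Delta$, the integral $\oint dr/f$ is zero or non-real.
\end{lemma}

\begin{proof}
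Put $L=-\Lambda/3$ and $\varsigma=r_++r_-$. Comparing coefficients gives $\Delta=(r-r_-)(r-r_+)q(r)$ with
\[
q(r)=L(r^2+\varsigma r)+1+L(a^2+\varsigma^2-r_+r_-).
\]
Hence $\gamma_\pm=(r_+-r_-)q(r_\pm)/(r_\pm^2+b^2)$, and $q(r_\pm)>0$.

If $L\le0$, then $q(r_-)\ge q(r_+)$, which proves the first claim. All zeros of $q$ are then real, so the integral vanishes.

If $L>0$, then
\[
q(r_-)(r_+^2+b^2)-q(r_+)(r_-^2+b^2)=(r_+^2-r_-^2)\big(1+La^2+L\varsigma^2-2Lb^2\big),
\]
and this is positive because $b\le a$ and $La^2=1-\Xi<1$. The integral can only be non-zero if $q$ has a zero $z$ in the upper half plane. In that case $1/f=O(r^{-2})$ implies that the residues of $1/f$ sum to zero, so that
\[
2\Re\operatorname{Res}_z(1/f)=\gamma_-^{-1}-\gamma_+^{-1}\ne0 .
\]
The integral is an integer multiple of $2\pi i\operatorname{Res}_z(1/f)$, hence zero or non-real.
\end{proof}

\medskip
\noindent{\bf Correction to Theorem~\ref{thm:RN}.} The limit in the statement should read $+i\sqrt3$, as computed in its proof. The proof of Theorem~\ref{thm:main} uses only that this limit has modulus $\sqrt3$ and is independent of $\ell$ and $j$.

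\end{document}
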